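\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Ao}{\mathbb A^1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\sO}{\mathscr O}
\newcommand{\sF}{\mathscr F}
\newcommand{\barM}{\overline M}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dd}[1]{\left\langle\!\left\langle #1\right\rangle\!\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Contri}{Contri}

\begin{document}

\title[Genus one via the cone]{Genus one GW invariants of quintic threefolds via degeneration to the cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

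\begin{abstract}
A quintic fourfold degenerates to the cone over a quintic threefold in a family with smooth total space. The total space has a $\CC^*$-action whose fixed locus is the threefold and one point. We localize on its moduli of ordinary stable maps and obtain a short proof of the genus one mirror formula for the quintic. The proof uses no reduced invariants, $P$-fields, FJRW invariants or wall-crossing.
\end{abstract}

\maketitle

\section{Introduction}

A closed formula for the genus one Gromov--Witten invariants $N_{1,d}$ of a smooth quintic threefold $Q=\{F(x_1,\dots,x_5)=0\}\subset\PP^4$ was predicted in \cite{BCOV} and proved by Zinger \cite{Zi}. With $q=e^t$ and ${}'=d/dt$, put
\[
\sum_{j=0}^3I_jh^j=e^{th}\sum_{d\ge0}q^d\frac{\prod_{k=1}^{5d}(5h+k)}{\prod_{k=1}^d(h+k)^5}\pmod{h^4},
\qquad T=\frac{I_1}{I_0},\qquad \Delta=1-5^5q .
\]
Then $I_0$, $T-t$ and $\sF_1:=\sum_{d\ge1}N_{1,d}\,(qe^{T-t})^d$ are power series in $q$.

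\begin{theo}[Zinger]\label{main}
$\displaystyle \sF_1=\frac{25}{12}(T-t)-\ln\Big(I_0^{31/3}\,(T')^{1/2}\,\Delta^{1/12}\Big)$.
\end{theo}

We prove this using stable maps to the fivefold
\[
Y=\{F(x)=y\,u^5\}\subset\PP^5_{[x:u]}\times\Ao_y .
\]
The fiber $y=0$ is the cone over $Q$. It is singular at its vertex $o$, but $Y$ is smooth. Scaling $u$ and $y$ gives a $\CC^*$-action on $Y$ with fixed locus $Q\sqcup\{o\}$, and a dimension count gives
\begin{equation}\label{zero}
\int_{[\barM_{1,0}(Y,d)]^\vir}1=0\qquad\text{for } d\ge2 .
\end{equation}
Localizing \eqref{zero} produces three types of graphs: those with a genus one vertex over $Q$ (type A), those with a loop (type B), and those with a genus one vertex over $o$ (type C). Types A and C are summed by the string, dilaton and divisor equations. Type B is the trace of a triangular $5\times5$ matrix. The only other inputs are virtual localization \cite{GP}, the standard genus zero theory including Givental's mirror theorem \cite{Gi1}, and the $2875$ lines.

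The difficulty in genus one is that $H^1(C,f^*\sO(5))\ne0$ when $f\colon C\to\PP^4$ contracts a genus one subcurve. Each earlier proof rests on a theory built to deal with such maps. Zinger uses reduced invariants and a desingularization \cite{LZ,VZ}. Kim and Lho \cite{KLh} use quasimaps and the wall-crossing theorem of \cite{CK}. Chang, Guo, Li and Zhou \cite{CGLZ} use Mixed-Spin-$P$ (MSP) fields \cite{CLLL1,CLLL2} and FJRW invariants. The short derivation in \cite{CGL2} starts from the Feynman rule proved there by means of $N$-MSP fields. We never compare the genus one theory of a hypersurface with that of its ambient space, so these maps need no separate treatment.

The closest earlier proof is \cite{CGLZ}. We follow its division into types A, B and C, and our genus zero theory is, up to a constant factor, that of MSP fields. Its type D, which carries the FJRW invariants, does not occur here. Fan and Lee \cite{FL1,FL2} had the idea of applying a dimension vanishing to ordinary stable maps into a space having $Q$ as a fixed component. Their spaces are blow-ups, and they obtain recursions involving twisted invariants of $\PP^4$ or invariants of $[\CC^5/\mu_5]$. Localization on the smooth total space of a singular degeneration over $\Ao$ is the method of Gu\'er\'e \cite{Gu}, who uses it to compute Hodge integrals on the general fiber. The expression of loops by the linear term of an $R$-matrix is due to Givental \cite{Gi2}; see \cite{CGT,CGL1} for non-isolated fixed loci. To our knowledge, the new points are the use of $Y$ and the evaluation of the loop trace in \S\ref{secB}.

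In \S2 we prove \eqref{zero} and sort the graphs. In \S3 we state the genus zero mirror theorem for $Y$, and in \S4 we extract from it the few coefficients that we need. Types A, B and C are computed in \S5, \S6 and \S7, and added in \S8.

\medskip
Notations: $h$ is the hyperplane class of $Q$, and $\lambda$ is the first Chern class of the Hodge bundle. To keep all series formal we write $q=\nu e^t$ from now on, where $\nu$ is a Novikov variable, and take coefficients in $\QQ[[\nu,t]]$. The symbol $[\ \cdot\ ]_+$ deletes the negative powers in a Laurent series.

\section{The cone degeneration and localization set-up}

\subsection{The variety $Y$}
The differential of $F(x)-yu^5$ is nonzero where $x\ne0$ because $Q$ is smooth. It is nonzero where $x=0$ because $u\neq0$ there. So $Y$ is smooth. Let $s\in\CC^*$ act by $([x:u],y)\mapsto([x:su],s^{-5}y)$. The fixed locus is $Z=Q\sqcup\{o\}$, where $Q=\{u=y=0\}$ and $o=\{x=y=0\}$.

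Let $H$ be the equivariant class of $\{x_1=0\}$, and let $H-\alpha$ be that of $\{u=0\}$, so that $\alpha$ generates $H^*_{\CC^*}(\mathrm{pt})$. Then $\{y=0\}$ has class $5\alpha$. The normal bundle $N$ of $Z$ has Chern roots $h-\alpha$ and $5\alpha$ on $Q$, and five weights $\alpha$ at $o$. We define integrals by localization and set $\alpha=1$. The even localized cohomology of $Y$ is then
\[
\cH=\QQ[H]/\big(H^4(H-1)\big)=\QQ[h]/(h^4)\oplus\QQ,\qquad H=(h,1),
\]
with pairing $(\gamma,\delta)=\int_Z\gamma\delta/e(N)$. A star denotes the adjoint for this pairing.

Let $\langle\cdots\rangle^Y_{g,d}$ be the equivariant descendant invariants of $Y$. Put
\begin{equation}\label{bracket}
\sigma=tH-120q,\qquad
\dd{f_1,\dots,f_n}^Y_g=\sum_{d,m\ge0}\frac{(-\nu)^d}{m!}\langle f_1,\dots,f_n,\sigma^{\otimes m}\rangle^Y_{g,d},
\end{equation}
where unstable terms are omitted.

\begin{lemm}\label{vanish}
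The identity \eqref{zero} holds, and $\dd{\sigma'}^Y_1\in\QQ+\QQ q$.
\end{lemm}

\begin{proof}
A connected complete curve in $Y$ lies in a fiber of $y$. This gives a proper equivariant map $\barM_{1,0}(Y,d)\to\Ao$. The virtual dimension is $d$, since $-K_Y=\sO(1)$. For $d\ge2$ the push-forward of the virtual class therefore lies in $A_d^{\CC^*}(\Ao)=0$. By the localization formula \cite{GP}, this push-forward is the integral in \eqref{zero} times the class of the origin. That class is $5\alpha[\Ao]\neq0$, so \eqref{zero} follows.

The string and divisor equations now give $\dd{\ }^Y_1=\langle\sigma\rangle^Y_{1,0}-q\langle\ \rangle^Y_{1,1}\in\QQ t+\QQ q$. Its derivative is $\dd{\sigma'}^Y_1$.
\end{proof}

\subsection{Localization graphs}
A fixed stable map $f$ has image in the cone. Its graph has a vertex for each connected component of $f^{-1}(Z)$. We call a vertex \emph{stable} if this component is a curve. The remaining irreducible components are the edges. An edge is a $k$-fold cover of a line $\overline{op}$, $p\in Q$, totally ramified over $o$ and $p$.

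The tangent line of an edge has class $\omega=(h-1)/k$ at the end over $p$ and $\omega=(1-h)/k$ at the end over $o$, where $h$ is pulled back by $p$. These classes are invertible, and so is the sum of two of them at one vertex. Thus the smoothing of any node on an edge is a moving direction, and the formula of \cite{GP} takes its usual form as a product over vertices, edges and flags. Let $\langle\cdots\rangle^Z_{g,d}$ be the invariants of $Z$ twisted by $1/e(R\pi_*f^*N)$. We need only two features of the product, both of which come from the normalization sequence.
\begin{itemize}
\item[(L1)] A stable vertex contributes an invariant $\langle\cdots\rangle^Z_{g,d}$. Each adjacent edge enters it as an insertion $\phi(\psi)=c/(\omega-\psi)$, where $c$ does not depend on the vertex. (Over $o$, the insertion is also integrated over $p\in Q$.)
\item[(L2)] Suppose instead that this end of the edge is a marking with insertion $\gamma/(z-\psi)$. Then $\psi=-\omega$ there, and the invariant in (L1) is replaced by $(\gamma,\phi(-z))$.
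\end{itemize}
Edge factors are even classes on $Q$, and every edge has one end at the point $o$. So no odd class of $Q$ appears.

A \emph{tail} is a connected genus zero graph in which one end of an edge is left free, to be attached as in (L1). A \emph{bridge} is a connected genus zero graph with two ordered free ends. Both may carry markings with insertion $\sigma$, and both are weighted as in \eqref{bracket}. Define
\[
\tau(\psi)=\sigma+\sum\text{tails}\ \in\cH[[\psi]],\qquad
K(\psi_1,\psi_2)=\sum\text{bridges}\ \in\cH^{\otimes2}[[\psi_1,\psi_2]].
\]
Define $\dd{\cdots}^Z_g$ by \eqref{bracket} with $Z$ and $\tau(\psi)$ in place of $Y$ and $\sigma$. It is the sum of two parts, $\dd{\cdots}^Q_g$ and $\dd{\cdots}^o_g$.

\subsection{Types A, B and C}
Consider a graph contributing to $\dd{\sigma'}^Y_1$. It has a distinguished marking, with insertion $\sigma'$. Note that $\tau'$ is $\sigma'$ plus the sum of the tails containing such a marking.

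Type A: there is a genus one vertex over $Q$.

Type B: all vertices have genus zero, and there is exactly one loop.

Type C: there is a genus one vertex over $o$.

In types A and C the rest of the graph consists of tails. In type B, take the vertex of the loop nearest to the distinguished marking. It has at least three special points, so it is stable. The rest of the loop, with the trees attached to it, is a bridge, whose ends can be ordered in two ways. Hence $\dd{\sigma'}^Y_1$ is the sum of
\begin{equation}\label{ABC}
\Contri(A)=\big(\dd{\ }^Q_1\big)',\qquad
\Contri(B)=\tfrac12\dd{\tau',K}^Z_0,\qquad
\Contri(C)=\big(\dd{\ }^o_1\big)',
\end{equation}
where $K$ occupies two markings.

\section{Equivariant Mirror Theorem}

The variety $Y$ is cut out of $\PP^5\times\Ao$ by an invariant section of the convex bundle $\sO(5)$. Let $\cE_d=\pi_*f^*\sO(5)$ on $\barM_{0,n}(\PP^5,d)$. By \cite{KKP},
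\begin{equation}\label{convex}
\langle\cdots\rangle^Y_{0,d}=\frac15\int_{\barM_{0,n}(\PP^5,d)}e(\cE_d)\cdots,
\qquad(\gamma,\delta)=\frac15\int_{\PP^5}5H\gamma\delta ,
\end{equation}
where the factor $1/5$ comes from $\Ao$. So the genus zero theory of $Y$ is the equivariant theory of $\PP^5$ twisted by $\sO(5)$. Define $J(z)$ by
\[
(\gamma,zJ(z))=(\gamma,z+\sigma)+\dd{\tfrac{\gamma}{z-\psi}}^Y_0 .
\]

\begin{theo}[Givental {\cite[\S10]{Gi1}}; see also \cite{CG}]\label{mirror}
The series $J(z)$ equals
\[
I(z):=e^{tH/z}\sum_{d\ge0}q^d\frac{\prod_{k=1}^{5d}(5H+kz)}{\prod_{k=1}^d(H+kz)^5(1-H-kz)}.
\]
\end{theo}

This is the mirror theorem for Fano index one, with Novikov variable $-\nu$. Its exponential correction factor is absorbed by the term $-120q$ of $\sigma$.

Each coefficient in $\nu,t$ of such a series is a rational function of $z$, and \emph{we always expand it at $z=0$}. The $\psi$-classes in the theory of $Z$ are nilpotent. So there an insertion $\gamma/(z-\psi)$ gives polynomials in $1/z$ without constant term.

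Localize $zJ(z)$. The graphs whose first marking lies on a stable vertex give only negative powers of $z$. By (L2), the others add up to $\tau(-z)-\sigma$. Therefore
\begin{equation}\label{tail}
\psi-\tau(\psi)=[\psi I(-\psi)]_+ .
\end{equation}

Let $D=z\,d/dt$. Comparing consecutive terms of $I$ gives $D^4(1-D)I=5q\prod_{j=1}^4(5D+jz)I$, that is,
\begin{equation}\label{PF}
D^5I=\Delta D^4I+\Delta'\Big(2zD^3+\frac75z^2D^2+\frac25z^3D+\frac{24}{625}z^4\Big)I .
\end{equation}

\section{$S$-series and $R$-series}

\subsection{Definitions}
Define operators $S(z)=1+S_1/z+S_2/z^2+\cdots$, $V(z,w)$ and $U$ on $\cH$ by
\begin{gather*}
(\gamma,S(z)\delta)=(\gamma,\delta)+\dd{\tfrac\gamma{z-\psi},\delta}^Z_0,\qquad
(\gamma,U\delta)=\dd{\tau',\gamma,\delta}^Z_0,\\
(\gamma,V(z,w)\delta)=\frac{(\gamma,\delta)}{z+w}+\dd{\tfrac\gamma{z-\psi},\tfrac\delta{w-\psi}}^Z_0 .
\end{gather*}
They preserve the two summands of $\cH$. Define $S^Y,V^Y,U^Y$ in the same way, with $Y,\sigma$ in place of $Z,\tau$. The string equation gives $S^Y(z)1=J(z)=I(z)$. Both theories satisfy the standard genus zero identities
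\begin{equation}\label{std}
\dd{\tfrac\delta{w-\psi},f_1,f_2}_0=\dd{\tfrac{S(w)^*\delta}{w},f_1,f_2}_0,\qquad
zS'=SU,\qquad (z+w)V(z,w)=S(z)S(w)^* .
\end{equation}
The first is the topological recursion relation, and it implies the second. The third follows from the WDVV and string equations when $\tau$ has no descendants \cite[\S1]{Gi2}. It extends to every $\tau$ because, by the first, its two sides have the same derivative along any variation of $\tau$.

Set $R(z)=S(z)^{-1}S^Y(z)$. The second identity in \eqref{std} gives
\begin{equation}\label{gauge}
(D+U)\circ R=R\circ(D+U^Y).
\end{equation}
The next lemma adapts the loop formula of \cite{Gi2}.

\begin{lemm}\label{loop}
$R(z)=R_0+R_1z+\cdots$ is a power series in $z$, with $\det R_0=1$, and
\[
\Contri(B)=\tfrac12\tr(UR_1R_0^{-1}).
\]
\end{lemm}

\begin{proof}
For $\phi\in\cH[[\psi]]$ put $\tilde\phi(z)=[S(-z)^*\phi(-z)]_+$. We claim that
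\begin{equation}\label{tilde}
(\gamma,\phi(-z))+\dd{\tfrac\gamma{z-\psi},\phi}^Z_0=(\gamma,S(z)\tilde\phi(z)),\qquad
\dd{\phi,f_1,f_2}^Z_0=\dd{\tilde\phi(0),f_1,f_2}^Z_0 .
\end{equation}
By linearity it suffices to take $\phi=\delta/(w-\psi)=\sum_k\delta\psi^kw^{-k-1}$. Then $\tilde\phi(z)=S(w)^*\delta/(w+z)$, and \eqref{tilde} is the third and first identities of \eqref{std}.

Apply the tilde to both factors of $K$. Regard the result $\tilde K(z,w)$ as an operator by means of the pairing. Now localize $V^Y$. The graphs with both markings on one vertex, together with the term $1/(z+w)$, give $V$. In any other graph the two marked vertices are joined by a bridge. By (L1) and (L2), the sum over all possibilities at one end of the bridge is the left side of the first identity in \eqref{tilde}. Hence $V^Y=V+S(z)\tilde K(z,w)S(w)^*$. By \eqref{std}, this says
\[
R(z)R(w)^*=1+(z+w)\tilde K(z,w).
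\]
The right side has no negative powers of $z$. Also $R(w)^*$ is invertible, since $R\equiv1$ modulo $(\nu,t)$. So $R(z)$ is a power series. Setting $w=0$ gives $R_0R_0^*=1$ and $\tilde K(0,0)=R_1R_0^{-1}$. In particular $(\det R_0)^2=1$, so $\det R_0=1$. Finally, the second identity in \eqref{tilde} gives $\dd{\tau',K}^Z_0=\tr(U\tilde K(0,0))$.
\end{proof}

Put $\rho(z)=R(z)1$, so that $I=S\rho$. Then
\begin{equation}\label{vk}
D^kI=Sv_k,\qquad\text{where}\quad v_k:=(D+U)^k\rho=a_k+b_kz+O(z^2).
\end{equation}
The coefficients satisfy
\begin{equation}\label{rec}
a_{k+1}=Ua_k,\qquad b_{k+1}=Ub_k+a_k' .
\end{equation}

\subsection{Calculation on $Q$}
Give $h$, $z$ and $\psi$ degree one. The factor $\prod_k(1-h-kz)^{-1}$ of $I|_Q$ is $1$ plus terms of positive degree. So $I|_Q$ is $\sum_jI_j(h/z)^j$ plus terms of positive degree, and \eqref{tail} gives
\begin{equation}\label{tauQ}
\tau|_Q=(1-I_0)\psi+I_1h+(\text{terms of degree}\ge2).
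\end{equation}

\begin{lemm}\label{onQ}
On $Q$, the operator $U$ maps the ideal $(h^k)$ into $(h^{k+1})$. For $0\le k\le3$ we have $a_k|_Q\equiv c_kh^k$ modulo $h^{k+1}$, with scalars satisfying $c_0=I_0$, $c_1=T'c_0$ and $c_3=T'c_2$.
\end{lemm}

\begin{proof}
The virtual dimension of $\barM_{g,n}(Q,d)$ is $n$, and every term of $\tau|_Q$ has degree at least one. So $\dd{h^j\psi^{k-1},h^i}^Q_0=0$ when $i+j+k>3$. This means that $S_k$ maps $(h^i)$ into $(h^{i+k})$. The first claim follows, since $U=S_1'$ by \eqref{std}.

In $I=S\rho$, the coefficient of $z^0$ modulo $h$ gives $c_0=I_0$. The coefficient of $z^{-1}$ modulo $h^2$ gives $I_0\,S_11\equiv I_1h$. Hence $U1\equiv T'h$ modulo $h^2$. From $(U1,h^2)=(1,Uh^2)$ we get $Uh^2=T'h^3$. Now apply \eqref{rec}.
\end{proof}

\subsection{Calculation at $o$}

\begin{lemm}\label{ato}
At $o$ we have $S=e^{\eta/z}$ for a series $\eta$ with $U=\eta'=\Delta$. Moreover $a_k|_o=\Delta^{k-2}$ and $b_4|_o=\Delta'(1+\frac25\Delta)$.
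\end{lemm}

\begin{proof}
Restrict everything to $o$ and let $\eta=S_1$. The topological recursion relation gives $z\,dS=S\,d\eta$ along any variation of $\tau$, and $S=1$ when $\tau=0$. So $S=e^{\eta/z}$ and $U=\eta'$. The series $e^{-t/z}I=e^{(\eta-t)/z}\rho$ is a power series in $q$ with constant term $1$. Taking its logarithm, we see that $\eta-t$ and $\ln\rho$ are power series in $q$ without constant term. Hence each $v_k$ is a power series in $q$ with constant term $1$.

By \eqref{vk}, equation \eqref{PF} reads
\[
zv_4'+\eta'v_4=\Delta v_4+\Delta'\big(2zv_3+\tfrac75z^2v_2\big)+O(z^3).
\]
The coefficient of $z^0$ gives $\eta'=\Delta$, so $a_{k+1}=\Delta a_k$. The coefficient of $z$ gives $a_4'=2\Delta'a_4/\Delta$, so $a_4=\Delta^2$ and $a_k=\Delta^{k-2}$. The coefficient of $z^2$ and \eqref{rec} give
\[
b_4'=\Delta'\big(2b_3+\tfrac75\big),\qquad b_4=\Delta b_3+\Delta' .
\]
This system has a unique solution in $q\QQ[[q]]$. Since $\Delta''=\Delta'=\Delta-1$, the solution is $b_3=\frac25\Delta'$, $b_4=\Delta'(1+\frac25\Delta)$.
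\end{proof}

\section{Graph Type A}

In genus one, the twisting class $1/e(R\pi_*f^*N)$ on $\barM_{1,n}(Q,d)$ is $(-1)^d$ plus classes of positive degree. The virtual dimension is $n$. So only this leading term and the degree one part of \eqref{tauQ} contribute, and
\[
\dd{\ }^Q_1=\sum_{d,m,n}\nu^d\,\frac{I_1^m(1-I_0)^n}{m!\,n!}\langle h^{\otimes m},\psi^{\otimes n}\rangle_{1,d},
\]
where the invariants on the right are the untwisted invariants of $Q$.

If $(d,m)\ne(0,0)$, the dilaton equation turns the sum over $n$ into a factor $I_0^{-m}$. By the divisor equation, the terms with $d>0$ then add up to $\sum_d N_{1,d}\,\nu^de^{dT}=\sF_1$. The terms with $d=0$ and $m>0$ give $-\frac T{24}\int_Qh\,c_2(Q)=-\frac{25}{12}T$.

If $(d,m)=(0,0)$, then $\langle\psi^{\otimes n}\rangle_{1,0}=(n-1)!\,\chi(Q)/24$ with $\chi(Q)=-200$. These terms give $\frac{25}3\ln I_0$. Therefore
\begin{equation}\label{A}
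\Contri(A)=\sF_1'-\frac{25}{12}T'+\frac{25}3\frac{I_0'}{I_0}.
\end{equation}

\section{Graph Type B}\label{secB}

We know the vectors $v_k$ rather than the operator $R$. So define $P(z)=P_0+P_1z+\cdots$ by $P(z)H^k=v_k$ for $0\le k\le4$. The first step is to replace $R$ by $P$ in Lemma \ref{loop}.

\subsection{Change of frame}

\begin{lemm}\label{frame}
$\det P_0=1$ and $\tr(UR_1R_0^{-1})=\tr(UP_1P_0^{-1})$.
\end{lemm}

\begin{proof}
Let $\cH_{\le k}$ be the span of $1,H,\dots,H^k$, and let it be zero for $k<0$. On $\barM_{0,2}(\PP^5,d)$, let $\cE_d^\circ$ be the kernel of $\cE_d\to\ev_2^*\sO(5)$. By \eqref{convex} and the string and divisor equations,
\[
U^YH^k=(H-120q)H^k+\sum_{d\ge1}d(-q)^d\,\ev_{2*}\big(e(\cE_d^\circ)\,\ev_1^*H^k\big).
\]
The bundle $\cE_d^\circ$ has rank $5d$, and $\ev_2$ has relative dimension $6d-1$. So the $d$-th push-forward is an equivariant class on $\PP^5$ of degree $k+1-d\le k$. Hence $U^YH^k\in H^{k+1}+\cH_{\le k}$.

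Define $G(z)=G_0+G_1z+\cdots$ by $G(z)H^k=(D+U^Y)^k1$ for $0\le k\le 4$. Then $G_0H^{k+1}=U^YG_0H^k$ and $G_1H^{k+1}=U^YG_1H^k+(G_0H^k)'$. Induction gives
\[
G_0H^k\in H^k+\cH_{\le k-1},\qquad G_1H^k\in\cH_{\le k-2}.
\]
So $\det G_0=1$. Also $U^YG_1G_0^{-1}$ maps $\cH_{\le k}$ into $\cH_{\le k-1}$, so its trace is zero.

By \eqref{gauge} we have $P=RG$ and $UR_0=R_0U^Y$. Thus $\det P_0=1$ and
\[
UP_1P_0^{-1}=UR_1R_0^{-1}+R_0\big(U^YG_1G_0^{-1}\big)R_0^{-1}.\qedhere
\]
\end{proof}

\subsection{The trace}
The ideals $H^k\cH=(h^k)\oplus\QQ$, $0\le k\le4$, form a complete flag in $\cH$. By Lemmas \ref{onQ} and \ref{ato}, the operator $P_0\colon H^k\mapsto a_k$ preserves this flag, with diagonal entries $c_0,c_1,c_2,c_3,\Delta^2$. So $\det P_0=1$ reads
\begin{equation}\label{yuk}
(I_0\,T'c_2\,\Delta)^2=1 .
\end{equation}
(This recovers the classical formula for the Yukawa coupling.)

The operator $UP_1P_0^{-1}$ sends $a_k$ to $Ub_k$. On $Q$ we have $Ub_0\in(h)$ and $Ub_{k+1}=U(Ub_k+a_k')$. By Lemma \ref{onQ} and induction, $Ub_4|_Q=0$ and
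\[
Ub_k|_Q\equiv\Big(\sum_{j<k}\frac{c_j'}{c_j}\Big)\,a_k|_Q\pmod{h^{k+1}},\qquad 0\le k\le3 .
\]
So $UP_1P_0^{-1}$ also preserves the flag, and these sums are its first four diagonal entries. By Lemma \ref{ato}, the last entry is $(Ub_4/a_4)|_o=\Delta'/\Delta+\frac25\Delta'$. Hence
\[
\tr(UP_1P_0^{-1})=\big(\ln(c_0^3c_1^2c_2\Delta)\big)'+\tfrac25\Delta'=\big(\ln(I_0^4\,T')\big)'+\tfrac25\Delta',
\]
where the second equality uses $c_0=I_0$, $c_1=I_0T'$ and \eqref{yuk}. By Lemmas \ref{loop} and \ref{frame},
\begin{equation}\label{B}
\Contri(B)=2\frac{I_0'}{I_0}+\frac12\frac{T''}{T'}+\frac15\Delta' .
\end{equation}

\section{Graph Type C}

Restrict everything to $o$. We have $\dd{\ }^o_1=\Phi(\tau)$, where
\[
\Phi(\phi)=\sum_{n\ge1}\frac1{n!}\int_{\barM_{1,n}}(1-\lambda)^5\,\phi(\psi_1)\cdots\phi(\psi_n).
\]
For a formal parameter $s$, define $\tau_s$ by $\psi-\tau_s(\psi)=[e^{-s/\psi}\psi\rho(-\psi)]_+$. Then $\tau_\eta=\tau$ by \eqref{tail} and Lemma \ref{ato}. Since $\partial_s\tau_s=1-[\tau_s/\psi]_+$, the string equation gives
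\[
\partial_s\Phi(\tau_s)=\int_{\barM_{1,1}}(1-\lambda)^5=-\frac5{24}.
\]
At $s=0$ we have $\tau_0=(1-a_0)\psi+O(\psi^2)$, with $a_0=\Delta^{-2}$. The space $\barM_{1,n}$ has dimension $n$, and $\int_{\barM_{1,n}}\psi_1\cdots\psi_n=(n-1)!/24$. So $\Phi(\tau_0)=-\frac1{24}\ln a_0=\frac1{12}\ln\Delta$. Thus $\dd{\ }^o_1=\frac1{12}\ln\Delta-\frac5{24}\eta$, and
\begin{equation}\label{C}
\Contri(C)=\frac1{12}\frac{\Delta'}{\Delta}-\frac5{24}\Delta .
\end{equation}

\section{A+B+C}

\begin{proof}[Proof of Theorem \ref{main}]
Let
\[
\Theta=\sF_1-\frac{25}{12}(T-t)+\frac{31}3\ln I_0+\frac12\ln T'+\frac1{12}\ln\Delta\ \in q\QQ[[q]].
\]
We must show that $\Theta=0$. Adding \eqref{A}, \eqref{B} and \eqref{C} gives
\begin{equation}\label{sum}
\dd{\sigma'}^Y_1=\Theta'-\frac{25}{12}+\frac15\Delta'-\frac5{24}\Delta .
\end{equation}
By Lemma \ref{vanish}, $\Theta'\in\QQ+\QQ q$, so $\Theta$ is a constant multiple of $q$. Since $I_0=1+120q+\cdots$ and $T-t=770q+\cdots$, the constant is
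\[
N_{1,1}-\frac{25}{12}\cdot770+\frac{31}3\cdot120+\frac{770}2-\frac{5^5}{12}=N_{1,1}-\frac{2875}{12}.
\]

It remains to recall the value of $N_{1,1}$. By deformation invariance we may take $Q$ general. It then contains $2875$ lines $L$, each with normal bundle $\sO(-1)^{\oplus2}$ \cite{Ka}. A genus one stable map of degree one is a line with a contracted genus one curve attached. So $\barM_{1,0}(Q,1)$ is the disjoint union of the spaces $\barM_{1,1}\times L$, and the obstruction bundle is the dual Hodge bundle tensored with $N_{L/Q}$. Each line contributes $\int_{\barM_{1,1}\times L}(\lambda+h)^2=\frac1{12}$. Hence $N_{1,1}=2875/12$ and $\Theta=0$.
\end{proof}

\begin{rema}
The following numerical check is not used in the proof. With $\Theta=0$, equation \eqref{sum} gives $\dd{\sigma'}^Y_1=-\frac{55}{24}+\frac{625}{24}q$. Computed directly, the degree zero maps contribute $-\frac1{24}\int_Y\sigma'c_4(Y)=-\frac{55}{24}+825q$. The degree one maps contribute $\frac q5\int_{[\barM_{1,0}(Y_1,1)]^\vir}\lambda=-\frac{19175}{24}q$, where $Y_1$ is the smooth quintic fourfold $y=1$. The two values agree.
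\end{rema}

\end{document}
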